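\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bFp}{\overline{\mathbb{F}}_p}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\hBr}{\widehat{\mathrm{Br}}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{F}_3)}
\newcommand{\Hp}{$(\mathrm{H}_p)$}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{setup}{Setup}
\newtheorem{remark}[theorem]{Remark}

\title[K3 surfaces with finitely many automorphisms]{Picard lattices and automorphism groups of K3 surfaces with finitely many automorphisms}
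\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the Picard lattices of K3 surfaces with finitely many automorphisms, together with the automorphism groups, over every algebraically closed field of odd characteristic, in terms of the complex classification. In every characteristic we determine the lattices that occur over $\bFp$, the automorphism group of a general surface, and the non-cyclic groups that act on the transcendental cycles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The set $\LL$ of Picard lattices of complex K3 surfaces with finite automorphism group was found by Pjatecki\u\i-\v Sapiro and \v Safarevi\v c \cite{PS}, Nikulin \cite{Ni1,Ni2} and Vinberg \cite{Vi}. It is reproduced in \cite[Table 1]{Vl}. Kond\=o \cite{Ko} computed the automorphism group $G_\Lambda$ of a general complex surface with Picard lattice $\Lambda\in\LL$. Special surfaces can have larger groups, which are covered by the work of Brandhorst and Hofmann \cite{BH}.

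Let $k$ be an algebraically closed field of characteristic $p>0$. Vlachos \cite[Theorem 1.1]{Vl} recently proved that a K3 surface over $k$ has finite automorphism group exactly when its Picard lattice lies in $\LL$, and that all of $\LL$ occurs if $k\neq\bFp$. This leaves open the field $\bFp$, and it does not say what the groups are. Vlachos computes the group in rank $19$, and expects a general surface always to have the group $G_\Lambda$ \cite[Remark 6.4]{Vl}.

In this paper we treat all fields $k$ and classify the groups along with the lattices. Let $T_\ell(X)$ be the orthogonal complement of $\Pic(X)$ in $H^2(X,\Z_\ell(1))$, where $\ell\ne p$, and let $N_X$ be the image of $\Aut(X)$ in $\mathrm O(T_\ell(X))$. The \emph{type} of $X$ is the isomorphism class of the triple $(\Pic(X),\Aut(X),N_X)$, with the maps from $\Aut(X)$ to $\mathrm O(\Pic(X))$ and $N_X$. For a complex surface $Y$ the group $N_Y$ is cyclic, and we consider the following condition on the transcendental lattice.
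\begin{description}
\item[\Hp] $T(Y)\otimes\Z_p$ contains two nonzero, totally isotropic, $N_Y$-stable sublattices $P$, $P'$ such that the pairing $P\times P'\to\Z_p$ is perfect.
\end{description}
When $p$ is odd and prime to the discriminant, \Hp\ is a simple numerical condition (Lemma \ref{Hp}).

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\Lambda\in\LL$.
\begin{enumerate}
\item There is a K3 surface $X$ over $k$ with $\Pic(X)\cong\Lambda$ if and only if $k\neq\bFp$ or $\rk\Lambda$ is even. In that case there is one with $\Aut(X)\cong G_\Lambda$.
\item For every $X$ over $k$ with $\Pic(X)\cong\Lambda$, the group $G_\Lambda$ is a normal subgroup of $\Aut(X)$. Equality holds if $\rk\Lambda$ is odd or if $X$ is general in moduli.
\item Let $X$ be as in (2). If $N_X$ is cyclic, then $X$ has the type of a complex K3 surface, which satisfies \Hp\ if $|N_X|\geq3$. If $N_X$ is not cyclic, then $(p,N_X,\Lambda)$ appears in Table \ref{table1}, or $p=2$ and $N_X$ is the quaternion group $Q_8$. Each entry of Table \ref{table1}, and also $Q_8$, occurs over every $k$ of the given characteristic.
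\item Let $p$ be odd. Let $Y$ be a complex K3 surface satisfying \Hp, with $\Pic(Y)\cong\Lambda$ and $n=|N_Y|\geq3$. The type of $Y$ occurs over $k$ if and only if $n$ is not listed for $(p,\Lambda)$ in the last column of Table \ref{table1}.
\end{enumerate}
\end{theorem}

Part (2) confirms the expectation of \cite{Vl}. For large $p$ the classification reads as follows.

\begin{cor}\label{large}
For $p\geq13$, the types of K3 surfaces with finite automorphism group over $k$ are the complex types, with two omissions: those of odd Picard rank if $k=\bFp$, and those for which $n=|N_Y|\geq3$, the Picard rank is $22-\varphi(n)$, and $-1$ is a power of $p$ modulo $n$. For every $p\leq11$ there are types which do not occur over $\C$.
\end{cor}

Two questions remain open, both for $p=2$. We do not prove an analogue of (4), and we do not list all lattices on which $Q_8$ occurs.

For odd $p$, Jang studied the action of automorphisms on $T_\ell(X)$ and on the formal Brauer group \cite{Ja1}, and lifted weakly tame automorphisms to characteristic $0$ \cite{Ja2}. Section \ref{sec3} extends some consequences of his work to wild automorphisms and to $p=2$; compare also the CM liftings of \cite{IIK}. Some surfaces in Table \ref{table1} are known. Those with $p=11$ were studied by Dolgachev and Keum \cite{DK} and Sch\"utt \cite{Sch}, and an example with $\SL$ and $U\oplus E_8^2$ is attributed to Kond\=o in \cite[Remark 6.3]{Vl}. For wild symplectic groups with $p=7$, see \cite{WZ}.

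The paper is organized as follows. In Section \ref{sec3} we embed $N_X$ in the automorphism group of the formal Brauer group. When $N_X$ is cyclic, we assemble the cohomology groups of $X$ into the K3 lattice of a complex surface.

In Section \ref{sec4} we prove (1) and (2), using Serre--Tate coordinates and a monodromy computation at a surface of Picard rank $20$.

In Section \ref{sec5} we reduce K3 surfaces with complex multiplication modulo $p$. The method is that of Taelman \cite{Ta} and Ito \cite{It}. Here we choose the CM field so as to control the integral Picard lattice and the automorphisms of the reduction.

In Section \ref{sec6} we classify the non-cyclic groups, starting from Hewett's list of finite subgroups of $p$-adic division algebras \cite{He}, and finish the proof.

\section{Preliminaries}

\begin{notation}
Root lattices are negative definite, $C_n$ is the cyclic group of order $n$, and $\Phi_n$ is the $n$-th cyclotomic polynomial. For $\Lambda\in\LL$ we put $A_\Lambda=\Lambda^*/\Lambda$ and $\tau=22-\rk\Lambda$. We write $W=W(k)$.
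\end{notation}

\subsection{The group $G_\Lambda$}
Fix a Weyl chamber of $\Lambda\in\LL$, and let $\Sigma_\Lambda$ be its stabilizer in $\mathrm O(\Lambda)$, a finite group. We always identify $\Pic(X)$ with $\Lambda$ so that this chamber is the ample cone. Put
\[
G_\Lambda=\{(\sigma,\varepsilon)\in\Sigma_\Lambda\times\{\pm1\} : \sigma \text{ acts on } A_\Lambda \text{ as } \varepsilon\},
\]
and let $S_\Lambda$ be the subgroup where $\varepsilon=1$. By the Torelli theorem, $G_\Lambda$ acts on every complex K3 surface $Y$ with Picard lattice $\Lambda$, and $(\sigma,\varepsilon)$ acts on $T(Y)$ as $\varepsilon$. For very general $Y$ there are no other automorphisms.

\subsection{K3 surfaces of finite height}
Lattices in $\LL$ have rank at most $19$, so the surfaces we classify have finite height. We use the following facts about a K3 surface $X$ of finite height $h$ over $k$.

\begin{description}
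\item[(F1)] The ring $\mathrm{End}(\hBr_X)$ is an order in the central division algebra $D_h$ of invariant $1/h$ over $\Q_p$. There is a slope decomposition
\[H:=H^2_{\mathrm{crys}}(X/W)=H_{<1}\oplus H_1\oplus H_{>1}.\]
The summand $H_{<1}$ is the Dieudonn\'e module of $\hBr_X$. It has rank $h$ and Hodge slopes $0,1,\dots,1$, and $H_{>1}$ is dual to it. Moreover $H_1=M\otimes W$, where $M=H^2(X,\Z_p(1))$ is unimodular of rank $22-2h$ and contains $\Pic(X)\otimes\Z_p$ primitively \cite{AM}, \cite[II.5, II.7.2]{Il}.
\item[(F2)] $\Aut(X)$ acts faithfully on $H^2(X,\Q_\ell)$ \cite[Theorem 1.4]{Ke}. By the Lefschetz formula, traces of endomorphisms of $X$ on $H^2$ are integers, the same in $\ell$-adic and crystalline cohomology.
\item[(F3)] The Tate conjecture holds for K3 surfaces over finitely generated fields \cite{MP,KM,IIK}.
\item[(F4)] $X$ lifts to $W$ together with $\Pic(X)$. In a projective lifting with the same geometric Picard lattice, the automorphisms of the geometric generic fiber specialize injectively to $X$. For a primitive sublattice $\Lambda\subseteq\Pic(X)$, the deformation space $\Def(X,\Lambda)$ over $k$ is smooth of dimension $20-\rk\Lambda$ \cite[Theorem 2.1, Section 4]{LM}.
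\item[(F5)] The lattices $H^2(X,\Z_\ell(1))$ and $M$ are even. For the former, lift $X$. For $M$ and $p=2$, use the $A_{\mathrm{inf}}$-cohomology of a lift \cite[Section 14]{BMS}. It is a free module which specializes to $H$, and which becomes \'etale cohomology under an extension of scalars that is injective modulo $2$. So its cup product is even.
\end{description}

\subsection{Frobenius eigenvalues}

\begin{lemma}\label{cheb}
Let $\mathcal V$ be a lisse $\overline\Q_\ell$-sheaf on a smooth connected variety $B$ over a finite field, whose Frobenius eigenvalues are algebraic of bounded degree. Suppose that the Zariski closure $\Gamma$ of its monodromy contains a torus with no nonzero fixed vector. Then every dense open subset of $B$ has a closed point at which no Frobenius eigenvalue is a root of unity.
\end{lemma}

\begin{proof}
Only finitely many roots of unity can occur as eigenvalues. Avoiding them is a nonempty, Zariski open, conjugation invariant condition on $\Gamma$. Apply the Chebotarev density theorem.
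\end{proof}

\section{Automorphisms and the formal Brauer group}\label{sec3}

\subsection{The action on transcendental cycles}

\begin{proposition}\label{cyclo}
Let $X$ have finite height, and let $g\in\Aut(X)$ have finite order. If $g$ acts on $\hBr_X$ with order $n$, then its characteristic polynomial on $T_\ell(X)$, and on $\Pic(X)^\perp\subseteq H$, is a power of $\Phi_n$.
\end{proposition}

\begin{proof}
As $D_h$ is a division algebra, $\Phi_n(g)$ kills $\hBr_X$. By (F2) it suffices to deduce that $V=\Phi_n(g)H^2(X,\Q_\ell(1))$ is spanned by divisor classes.

Suppose first that $X$ and $g$ are defined over a finite field. The operator $\Phi_n(g)$ kills $H_{<1}$ and, by duality, $H_{>1}$. The space $V$ is cut out by an idempotent of $\Q[g]$. So the characteristic polynomial of Frobenius on $V$ is rational, and equals that on the corresponding summand of $H_1(1)[1/p]$. Its roots are therefore units at all finite places and have complex absolute value $1$. They are roots of unity, and we conclude by (F3).

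In general, spread $(X,g)$ out to a family of surfaces of finite height over a smooth $\bFp$-subalgebra of $k$. Then $\Phi_n(g)$ kills the relative formal Brauer group $\hBr$, because it does so generically. Let $s$ be a closed point and $R$ an Artinian quotient of its local ring. There is a $g$-equivariant exact sequence
\begin{equation}\label{obs}
\Pic(X_R)\longrightarrow\Pic(X_s)\longrightarrow H^2(X_s,1+\mathfrak m_R\mathcal O_{X_R})=\hBr(R).
\end{equation}
Hence the classes in $\Phi_n(g)\Pic(X_s)$ extend over the complete local ring, and give divisor classes on the geometric generic fiber. They span $V$ by the first case.
\end{proof}

\begin{cor}\label{structure}
Let $\Pic(X)=\Lambda\in\LL$. Then $N_X$ is independent of $\ell$ and embeds in $D_h^\times$. There is an exact sequence
\[1\to S_\Lambda\to\Aut(X)\to N_X\to1,\]
and the preimage of $N_X\cap\{\pm1\}$ is $G_\Lambda$. If $\rk\Lambda$ is odd, then $\Aut(X)=G_\Lambda$.
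\end{cor}

\begin{proof}
By Proposition \ref{cyclo}, the actions on $T_\ell(X)$ and $\hBr_X$ have the same kernel. Suppose that $g$ maps to $\varepsilon=\pm1$. Then it acts as $\varepsilon$ on the complement of $\Lambda$ in each of the unimodular lattices $H^2(X,\Z_\ell(1))$ and $M$, hence as $\varepsilon$ on $A_\Lambda$. By (F2), the preimage of $\{\pm1\}$ embeds in $G_\Lambda$. All of $G_\Lambda$ is obtained by specializing from the lift in (F4). Finally, if $N_X$ has an element of order $n$, then $\varphi(n)\mid\tau$. So $N_X\subseteq\{\pm1\}$ when $\tau$ is odd.
\end{proof}

In particular, whether $-1\in N_X$ depends only on $\Lambda$, in any characteristic.

\subsection{Comparison with complex surfaces}

\begin{proposition}\label{complex}
Let $\Pic(X)=\Lambda\in\LL$. Let $C\subseteq N_X$ be a cyclic subgroup of order $n\geq3$ containing $N_X\cap\{\pm1\}$, and let $G$ be its preimage in $\Aut(X)$. Then $(\Lambda,G,C)$ is the type of a complex K3 surface satisfying \Hp.
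\end{proposition}

\begin{proof}
Put $E=\Q(\zeta_n)$ and $m=\tau/\varphi(n)$. Let $P$ be the free module over the ring $\Z_p[C]\subseteq D_h$ whose $\Z_p$-rank is $h$. Define
\[L_\ell=H^2(X,\Z_\ell(1))\quad(\ell\neq p),\qquad L_p=(P\oplus P^*)\oplus M,\]
with the hyperbolic form on $P\oplus P^*$. For every prime $\ell$, including $p$, this is an even unimodular $G$-lattice of rank $22$ containing $\Lambda\otimes\Z_\ell$ primitively. The characters of $G$ on $L_p$ and $H$ agree. By Proposition \ref{cyclo}, the complement $T_\ell$ of $\Lambda$ in $L_\ell$ therefore spans a free $E\otimes\Q_\ell$-module of rank $m$. Its form is the trace of a hermitian form.

By Landherr's theorem, local hermitian spaces come from a hermitian space over $E$ exactly when the product of the local signs given by their determinants is $1$. Changing one signature from $(0,m)$ to $(1,m-1)$ changes this product. So there is a hermitian $E$-space $V$ with completions $T_\ell\otimes\Q_\ell$, whose trace form has signature $(0,\tau)$ or $(2,\tau-2)$.

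Self-dual hermitian lattices at unramified primes are unique up to isometry. We may thus choose the identifications so that almost all $T_\ell$ are the completions of one lattice in $V$. The $L_\ell$ then define an even unimodular $G$-lattice $L\subseteq\Lambda_\Q\oplus V$, of signature $(1,21)$ or $(3,19)$. The first is impossible since $8\nmid20$. So $L$ is the K3 lattice.

Let $V_\sigma\subseteq V_\C$ be an eigenspace of $E$ of hermitian signature $(1,m-1)$. Let $Y$ be the K3 surface whose period is a very general positive line in $V_\sigma$. No nonzero vector of $V$ is orthogonal to $V_\sigma$, so $\Pic(Y)=\Lambda$. A Hodge isometry of $V$ acts on $V_\sigma$ as a scalar, and so lies in $E$. The Torelli theorem gives $G\subseteq\Aut(Y)$, whence $C\subseteq N_Y\subseteq\pm C$. Since $-1\in N_Y$ if and only if $-1\in N_X$, we get $N_Y=C$ and $\Aut(Y)=G$. The sublattices $P$ and $P^*$ give \Hp.
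\end{proof}

\subsection{Restrictions on the lattice}

\begin{lemma}\label{disc}
Let $X$ be a K3 surface over $k$ or $\C$ with $\Pic(X)=\Lambda\in\LL$, and suppose that $N_X$ has an element of order $n\geq3$. Then $\varphi(n)\mid\tau$, and $A_\Lambda$ is a quotient of a projective $\Z[\zeta_n]$-module of rank $m=\tau/\varphi(n)$. Moreover:
\begin{enumerate}
\item[(a)] $|A_\Lambda|\cdot(\Phi_n(1)\Phi_n(-1))^m$ is a square.
\item[(b)] For a prime $\ell\nmid n$, the $\ell$-part of $|A_\Lambda|$ is a power of $\ell^f$, where $f$ is the order of the subgroup $\langle-1,\ell\rangle$ of $(\Z/n)^\times$.
\item[(c)] If $\rk\Lambda=2$, then $\zeta_n^2-1$ kills $A_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{complex} we may assume that $X$ is complex. Then $A_\Lambda\cong T(X)^*/T(X)$. Part (a) is the usual formula for the determinant of a form with an isometry having no eigenvalue $\pm1$. For (b), note that the components of $A_\Lambda$ at complex conjugate primes are dual. Part (c) holds because $|\Sigma_\Lambda|\leq2$ in rank $2$.
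\end{proof}

\begin{proposition}\label{lattices}
Let $X$ be a K3 surface over $k$ or $\C$ with $\Pic(X)=\Lambda\in\LL$.
\begin{enumerate}
\item If a prime $q\geq5$ divides $|N_X|$, then one of the following holds:
\begin{itemize}
\item $q=11$ and $\Lambda$ is $U$ or $U(11)$;
\item $q=7$ and $\Lambda$ is $U\oplus E_8$ or $U(2)\oplus D_4^2$;
\item $q=5$ and $\Lambda$ is $U(2)\oplus D_4$, $U(3)\oplus A_2^2$, $U\oplus D_8\oplus D_4$, or of rank $2$.
\end{itemize}
\item If $N_X$ has an element of order $4$, then $\Lambda\not\cong U(3)\oplus A_2^2$. If it also has one of order $3$, and $4\mid\tau$, then $\Lambda$ is one of
\[U,\quad U\oplus A_2^2,\quad U\oplus D_4,\quad U\oplus E_8,\quad U\oplus D_4^2,\quad U\oplus E_8\oplus D_4,\quad U\oplus E_8^2.\]
\item Suppose that $|N_X|\geq3$ and that an odd prime $q$ divides the form on $\Lambda$. Then $\Lambda\cong U(11)$ and $11$ divides $|N_X|$, or $\Lambda\cong U(3)$ and $\Aut(X)=N_X\cong C_3$.
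\end{enumerate}
\end{proposition}

\begin{proof}
The relevant lattices are listed in the Appendix. If $\Lambda$ is $2$-elementary with a summand $A_1$, then the characteristic element of its discriminant form is nonzero and fixed by all isometries. As $1-\zeta_q$ is a unit at $2$, this excludes elements of odd prime order $q$ for the starred lattices of Table \ref{table2}.

(1) In rank $2$ we have $q\in\{5,11\}$, and (a) and (c) give the claim. Assume $\rk\Lambda\geq4$. If $\tau/(q-1)$ is odd, then $q$ divides $|A_\Lambda|$ by (a). The only candidate is $q=7$, $\tau=18$, $|A_\Lambda|=28$, and it violates (b). Otherwise $(q,\tau)$ is $(5,8)$, $(5,16)$ or $(7,12)$, and we apply (a) and (b) to Table \ref{table2}.

(2) A quadratic space over $\F_3$ with an isometry of square $-1$ is an orthogonal sum of anisotropic planes. This excludes $U(3)\oplus A_2^2$ and $U\oplus A_2\oplus E_6$. An element of order $3$ acts without nonzero fixed vectors on the $2$-part of $A_\Lambda$ and on its quotients. The discriminant forms of
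\[U\oplus D_8,\quad U(2)\oplus D_4,\quad U\oplus D_8\oplus D_4,\quad U(2)\oplus D_4^2\]
have $2$, $5$, $5$ and $35$ nonzero isotropic vectors, so these lattices are excluded. So is $U(4)\oplus D_4$, where twice the discriminant form has two nonzero isotropic vectors on $A_\Lambda/A_\Lambda[2]$. Part (b) excludes $|A_\Lambda|=5,8,12$, and (c) leaves only $U$ in rank $2$.

(3) The rank is $2$, because the lattices of higher rank contain roots. Let $n\geq3$ be the order of an element of $N_X$. By (c), the order of $\zeta_n^2$ is a power of $q$, and $q$ kills $A_\Lambda$. Thus $\Lambda\cong U(q)$. Now $\varphi(n)\mid20$ and (a) give $q\in\{3,11\}$. For $U(3)$ the group $G_\Lambda$ is trivial. So $\Aut(X)=N_X$ is a group of exponent $3$ in a division algebra, hence is $C_3$.
\end{proof}

\section{Deformations and monodromy}\label{sec4}

\subsection{The general automorphism group}
Fix a $\Sigma_\Lambda$-invariant vector $\eta\in\Lambda$ in the chamber. Let $\mathcal M_\Lambda$ be the stack over $\bFp$ of K3 surfaces $X$ of finite height with a primitive embedding $\Lambda\to\Pic(X)$ that makes $\eta$ ample. It is a Deligne--Mumford stack of finite type, smooth by (F4). Every surface with Picard lattice $\Lambda$ defines a point of it. The following is the precise meaning of ``general'' in Theorem \ref{main}.

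\begin{proposition}\label{general}
There is a dense open substack $\mathcal U\subseteq\mathcal M_\Lambda$ such that every $X\in\mathcal U(k)$ with $\Pic(X)=\Lambda$ has $\Aut(X)=G_\Lambda$.
\end{proposition}

\begin{proof}
We first check that the ordinary locus is dense. Over $\Def(X,\Lambda)$, let $\omega$ generate the Hodge line $F^2$ in de Rham cohomology. Let $e$ be a horizontal generator of the line in the conjugate filtration. The Hasse invariant is $(e,\omega)$, and its derivative along $\xi$ is $(e,\nabla_\xi\omega)$. At the closed point, $\omega$ and the $\nabla_\xi\omega$ span $(F^2+\Lambda\otimes k)^\perp$, by the Kodaira--Spencer isomorphism. If the Hasse invariant vanished identically, we would get $e\in F^2+\Lambda\otimes k$. But $e$ spans the image of Frobenius on $H/p$, which lies in $H_{<1}/p$. On the other hand $\Lambda\subseteq H_1$, and $F^2\subseteq H_{>1}/p$ by Mazur's theorem. This is a contradiction.

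The automorphism scheme of the universal polarized surface is finite and unramified, hence \'etale over a dense open substack. Let $\mathcal U$ be the ordinary part of this substack. Let $X\in\mathcal U(k)$ have Picard lattice $\Lambda$. Every $g\in\Aut(X)$ fixes $\eta$, so it extends over $\Def(X,\Lambda)$.

For a deformation $X_R$, the obstruction map in \eqref{obs} extends by $p$-adic completion to a homomorphism $M\to\hBr(R)$. This is the extension class of the enlarged formal Brauer group. Since $X$ is ordinary, $\hBr\cong\widehat{\mathbb G}_m$ is rigid, and Nygaard's theorem \cite[Section 1]{Ny} says that the resulting map $\Def(X)\to\Hom(M,\hBr)$ is an isomorphism. It identifies $\Def(X,\Lambda)$ with $\Hom(M/\Lambda_{\Z_p},\hBr)$. All these homomorphisms are $g$-equivariant. Hence $g$ acts on $M/\Lambda_{\Z_p}$ by the scalar $\chi\in\Z_p^\times$ by which it acts on $\hBr$. The complement of $\Lambda$ in $M$ is nondegenerate and nonzero, so $\chi=\pm1$. Now apply Corollary \ref{structure}.
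\end{proof}

\subsection{Existence over $\bFp$}

\begin{proposition}\label{finitefield}
If $\Lambda\in\LL$ has even rank, there is a K3 surface $X$ over $\bFp$ with $\Pic(X)=\Lambda$ and $\Aut(X)=G_\Lambda$.
\end{proposition}

\begin{proof}
By \cite[Corollary 5.5, Proposition 5.6 and its proof]{Vl}, there is an ordinary K3 surface $X_0$ of Picard rank $20$ over $\bFp$ with a primitive embedding $\Lambda\subseteq\Pic(X_0)$ containing a big and nef class. Let $(B,b_0)$ be a connected \'etale neighborhood of $X_0$ in the stack of $\Lambda$-quasipolarized K3 spaces, over a finite field. After shrinking, $B$ is smooth, all fibers are ordinary, and $\Lambda$ is primitive in each of them.

The geometric generic fiber has Picard lattice $\Lambda$. Indeed, its Picard lattice $\Lambda'$ extends over an \'etale cover of a dense open subset. At a general point $\Lambda'$ is primitive and $\Def(X,\Lambda')=\Def(X,\Lambda)$, so the ranks agree by (F4).

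Let $\mathcal V$ be the complement of $\Lambda$ in the local system $H^2(X_b,\Q_\ell(1))$, and let $\mathfrak g$ be the Lie algebra of the Zariski closure of its monodromy. The fiber of $\mathcal V$ at $b_0$ is $V=T_0\oplus(Q\otimes\Q_\ell)$, where $T_0=T_\ell(X_0)\otimes\Q_\ell$ and $Q=\Lambda^\perp\subseteq\Pic(X_0)$. We claim that $\mathfrak g=\mathfrak{so}(V)$.

Let $0\ne v\in Q$. The lattice $\Lambda_v=v^\perp\subseteq\Pic(X_0)$ has rank $19$ and contains $\Lambda$. The construction above gives a pointed curve $B_v\to B$ with geometric generic Picard lattice $\Lambda_v$. Its monodromy algebra $\mathfrak g_v\subseteq\mathfrak g$ satisfies
\[\mathfrak{so}(T_0)\subseteq\mathfrak g_v\subseteq\mathfrak{so}(T_0\oplus\Q_\ell v),\]
because the Frobenius of $X_0$ has infinite order on $T_0$. Suppose that the second inclusion is strict. Then $\mathfrak g_v$ is solvable. The geometric monodromy algebra is a semisimple ideal with abelian quotient \cite[1.3.9, 3.4.1]{De}. So $\mathfrak g_v$ is abelian and equals $\mathfrak{so}(T_0)$. Then an open subgroup of $\pi_1(B_v)$ fixes $v$, and (F3) gives generic Picard rank $20$, a contradiction. Thus $\mathfrak g\subseteq\bigwedge^2V$ contains $\bigwedge^2T_0$ and all $T_0\wedge v$. These generate $\mathfrak{so}(V)$.

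As $\dim V$ is even, a maximal torus of $\mathrm{SO}(V)$ has no nonzero fixed vector. After changing the marking by the Weyl group and a sign, a dense open subset of $B$ maps to $\mathcal U$. By Lemma \ref{cheb} it has a closed point whose geometric fiber has Picard rank $\rk\Lambda$. Its Picard lattice is $\Lambda$ by primitivity, and Proposition \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Part (2) is Corollary \ref{structure} together with Proposition \ref{general}. Over $\bFp$ the Picard rank is even by (F3), see \cite[Corollary 17.2.9]{Hu}. For even rank, base change the surface of Proposition \ref{finitefield} to $k$. For odd rank and $k\neq\bFp$, a surface exists by \cite[Theorem 1.1]{Vl}, and its group is $G_\Lambda$ by Corollary \ref{structure}.
\end{proof}

\section{Reduction of K3 surfaces with complex multiplication}\label{sec5}

\begin{setup}
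In this section $p$ is odd and $Y_0$ is a complex K3 surface with $\Pic(Y_0)=\Lambda\in\LL$. We fix a subgroup $C\subseteq N_{Y_0}$ of order $n\geq3$ containing $N_{Y_0}\cap\{\pm1\}$, and read \Hp\ with $C$ in place of $N_{Y_0}$. Put $E=\Q(\zeta_n)$ and $m=\tau/\varphi(n)$. The real subfield of a CM field $K$ is denoted by $K^+$.
\end{setup}

\begin{lemma}\label{Hp}
Suppose that $p\nmid|A_\Lambda|$, and let $s$ be the prime-to-$p$ part of $n$. Then \Hp\ fails if and only if $m=1$ and $-1$ is a power of $p$ modulo $s$.
\end{lemma}

\begin{proof}
The unimodular lattice $T(Y_0)\otimes\Z_p$ is the sum of its components $T_w$ at the places $w\mid p$ of $E$. The congruence condition says that $w=\bar w$. If $w\neq\bar w$, take $P=T_w$ and $P'=T_{\bar w}$.

Let $w=\bar w$. If $m=1$, every $C$-stable sublattice is nondegenerate, so \Hp\ fails. Let $m\geq2$. The hermitian lattice $T_w$ is modular, with scale the inverse different of $E_w/\Q_p$. If $E/E^+$ is unramified at $w$, then $T_w$ splits off a hyperbolic plane. Otherwise $s\leq2$, the different has odd exponent, and $T_w$ is a sum of hyperbolic planes. See \cite[Sections 7, 8]{Jac} for both statements.
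\end{proof}

The next result was proved by Bragg and Yang assuming a case of the Hecke orbit conjecture, which D'Addezio and van Hoften then established.

\begin{theorem}[{\cite[Theorem 8.10]{BY}, \cite{DvH}}]\label{nos}
Let $p>2$ and let $Y$ be a K3 surface over a finite extension of $W[1/p]$. Suppose that $Y$ has a line bundle of degree prime to $p$ and that its $\ell$-adic cohomology is unramified. Then $Y$ has potential good reduction.
\end{theorem}

\begin{proposition}\label{reduction}
Assume \Hp, and assume that $p$ does not divide the form on $\Lambda$. Then there is a K3 surface $X$ over $\bFp$ with $\Pic(X)=\Lambda$, on which the preimage of $C$ in $\Aut(Y_0)$ acts with the given action on $\Lambda$, such that:
\begin{enumerate}
\item the height of $X$ is $[\Q_p(\zeta_n):\Q_p]$;
\item $C$ is a subgroup of $N_X$ equal to its own centralizer;
\item if $\varphi(n)=2$ and $m\geq3$, then $N_X=C$.
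\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the CM field.} Let $V=T(Y_0)\otimes\Q$, a hermitian $E$-space of dimension $m$. Passing to an indecomposable summand of $P$ and the dual summand of $P'$, we may assume that $P\cong\mathcal O_{E_w}$ for a place $w\mid p$. Choose distinct primes $q_1,q_2>\max(p,21)$ that split completely in $E$. By weak approximation, choose a self-adjoint $E$-linear operator $a$ on $V$ close to local operators of the following kinds.
\begin{itemize}
\item At $\infty$, it is diagonal in an orthogonal basis, with distinct real eigenvalues.
\item At $q_1$, its characteristic polynomial is Eisenstein.
\item At $q_2$, if $m\geq3$, this polynomial is separable with exactly one root in $\Q_{q_2}$.
\item At $p$, this polynomial is separable, and the operator preserves $P\otimes\Q$ and $P'\otimes\Q$. It acts on them by conjugate scalars, which we take distinct if $w=\bar w$.
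\end{itemize}
Then $K=E(a)$ is a CM field and $\dim_KV=1$. Since $K/E$ is totally ramified over $q_1$ and $[K:\Q]\le 20$, the roots of unity of $K$ are those of $E$, namely $\pm C$.

The projections onto $P$ and $P'$ preserve $H^2(Y_0,\Z_p)$, because $P\oplus P'$ is unimodular. They are spectral projections of the local operator at $p$, and spectral projections vary continuously. Hence $K$ has two conjugate places $v\neq\bar v$, with $K_v=E_w$, whose idempotents preserve $H^2(Y_0,\Z_p)$ when extended by zero on $\Lambda$.

\emph{Step 2: the surface and its reduction.} Let $Y$ be the K3 surface whose period is a positive eigenline of $K$ in $V_\C$. Then $\Pic(Y)=\Lambda$ and $Y$ has complex multiplication by $K$. By the Torelli theorem, the preimage of $C$ acts on $Y$. The surface $Y$ is defined over a number field $F\subseteq\C$ containing $K$, where $K$ is embedded by its action on the period. Let $\mathfrak p$ be a place of $F$ above $v$.

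By the main theorem of complex multiplication \cite{Ri}, see also \cite{Ta}, for $F$ large enough the Galois group fixes $\Lambda$ and acts on $V\otimes\mathbb A_f$ by a character. Up to $K^\times$ and a convention of sign, this character sends an id\`ele $x$ to $\overline{\mathrm N_{F/K}x}/\mathrm N_{F/K}x$. After enlarging $F$, this has three consequences.
\begin{itemize}
\item The $\ell$-adic cohomology is unramified at $\mathfrak p$.
\item Frobenius at $\mathfrak p$ acts on $V\otimes\Q_\ell$ as an element $\pi\in K$ whose divisor is a nonzero multiple of $v-\bar v$.
\item Inertia at $\mathfrak p$ acts $K$-linearly on $V\otimes\Q_p$, and trivially on the components other than $v$ and $\bar v$.
\end{itemize}
Theorem \ref{nos} gives a smooth proper model. By Artin approximation and a limit argument, such a model exists over the integers of a finite extension of $F_{\mathfrak p}$. Let $X$ be its geometric special fiber. No conjugate of $\pi$ is a root of unity, so $\Lambda$ has finite index in $\Pic(X)$. The valuations of $\pi$ show that $X$ has height $[K_v:\Q_p]$, which is (1).

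\emph{Step 3: the Picard lattice.} By smooth proper base change, the index of $\Lambda$ is a power of $p$. The idempotents of Step 1 split off from $H^2(Y,\Z_p(1))$ a direct summand of inertia modules which has trivial action and contains $\Lambda\otimes\Z_p$ primitively. By \cite[Theorem 14.6]{BMS}, the lattice $H^2_{\mathrm{crys}}(X/W)$ is obtained from $H^2(Y,\Z_p)$ by specializing its Breuil--Kisin module. This functor is additive, and the comparison respects Chern classes \cite[Section 11]{IIK}. So $\Lambda\otimes W$ is a direct summand of $H^2_{\mathrm{crys}}(X/W)$, and $\Pic(X)=\Lambda$. In particular the model is projective, and $\Aut(Y)$ specializes to $X$ by (F4).

\emph{Step 4: the group.} Replace $\pi$ by a power that commutes with $N_X$. The divisor of $\pi$ shows that $v$ is the only place of $K$ above its restriction to $E(\pi)$. As $K_v=E_w$, this forces $K=E(\pi)$. So an element $g\in N_X$ commuting with $C$ lies in $K\otimes\Q_\ell$. The traces of all $g\zeta_n^i\pi^j$ are rational by (F2), whence $g\in K$. Thus $g\in\pm C$. If $-1\in N_X$ then $-1\in C$, so $g\in C$. This proves (2).

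Let $\varphi(n)=2$, $m\geq3$ and $N_X\neq C$. By (2) the group $N_X$ is not abelian. So $\pi$ has a repeated eigenvalue, and $K=E(\pi)$ is quadratic over the CM field $\Q(\pi)$. The resulting involution of $K$ is not complex conjugation, so it acts nontrivially on $K^+$. This is impossible, as $K^+$ has exactly one embedding into $\Q_{q_2}$.
\end{proof}

\section{The non-cyclic groups}\label{sec6}

\subsection{Normal forms}

\begin{proposition}\label{normal}
Let $n$ be listed for $(p,\Lambda)$ in the last column of Table \ref{table1}. Suppose that $\Pic(X)=\Lambda$ and that $N_X$ has an element of order $n$. Then $X$ has an equation as in that row, and $N_X$ is not abelian.
\end{proposition}

\begin{proof}
We first choose a model on which $N_X$ acts. Suppose that $\Sigma'\subseteq\Sigma_\Lambda$ maps isomorphically onto $\mathrm O(A_\Lambda)$. By Corollary \ref{structure}, its preimage in $\Aut(X)$ maps isomorphically onto $N_X$.

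If $\Lambda$ is a sum of $U$ and copies of $E_8$ and $D_4$, we use the corresponding elliptic fibration with section. We let $\Sigma'$ be the group of diagram automorphisms of $D_4$ if that summand occurs, and trivial otherwise. By Nikulin's classification of $2$-elementary lattices, $U\oplus D_8\oplus D_4$ is the sum of $U$ and the index $2$ overlattice of $E_7\oplus A_1^5$ whose glue vector is nonzero in all six summands. We use this fibration, and let $\Sigma'=S_5$ permute the summands $A_1$. The lattice $U(2)\oplus D_4$ is treated at the end.

Thus $N_X$ is the group of automorphisms of a Weierstrass model
\[y^2=x^3+a_2(t)x^2+a_4(t)x+a_6(t),\qquad\deg a_{2j}\leq4j,\]
that preserve each fiber of type $II^*$. An element of order prime to $p$ can be put in the form $(x,y,t)\mapsto(u^2x,u^3y,\lambda t)$. By averaging, this is compatible with the normalizations of Tate's algorithm at $0$ and $\infty$. Then $t^i$ can occur in $a_{2j}$ only if $\lambda^i=u^{2j}$. The element acts on the $2$-form by $\zeta=\lambda/u$. It has the same order as $\zeta$, because the kernel of the action of $\Aut(\hBr_X)$ on $H^2(X,\mathcal O_X)$ is a pro-$p$ group.

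\emph{The cases $p=7,11$.} We take $a_2=0$. For $p=7$ we put the fiber $II^*$ at $\infty$, so $\deg a_4\leq4$ and $\deg a_6=7$. An element of order $p$ acts nontrivially on the base, say by $t\mapsto t+1$. Then $a_4,a_6\in k[t^p-t]$, and the degree bounds give $y^2=x^3+ax+t^p-t$. The automorphisms of this equation that fix $\infty$ are
\begin{equation}\label{auts}
(x,y,t)\mapsto(u^2x,u^3y,u^6t+\mu),\qquad\mu\in\F_p,\quad u^{6(p-1)}=1,\quad u^4a=a.
\end{equation}
They form a non-abelian group. If $p=7$ and $n=36$, then $u^6=\lambda^7$ gives $\lambda=\zeta^{-6}$ and $u=\zeta^{-7}$. So $a_4=0$ and $a_6\in\langle t,t^7\rangle$, and we get the same equation with $a=0$.

\emph{The case $p=5$, $\Lambda=U\oplus D_8\oplus D_4$.} There is a unique $2$-torsion section, which we put at $(0,0)$, and a fiber $III^*$, which we put at $\infty$. So $a_6=0$, $\deg a_2\leq2$, and $a_4$ is squarefree of degree $5$. If $n=20$, the translation of order $5$ makes $a_2$ constant and $a_4=t^5-t$. The commuting element of order $4$ acts trivially on the base, so $a_2=0$. If $n=16$, then $u^4=\lambda^5$ gives $\lambda=\zeta^{-4}$ and $u=\zeta^{-5}$. So $a_2=0$ and $a_4\in\langle t,t^5\rangle$. The resulting equation has the automorphisms $(u^2x,u^3y,u^4t+\mu)$ with $u^{16}=1$ and $\mu\in\F_5$.

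\emph{The case $p=3$, $n\in\{2s,3s\}$,} where $(\Lambda,s,e,r)$ is one of
\[(U\oplus E_8\oplus D_4,8,1,7),\qquad(U\oplus D_4,16,1,11),\qquad(U,22,0,11).\]
We diagonalize the prime-to-$3$ part of the given element, and claim that
\begin{equation}\label{three}
y^2=x^3+at^ex^2+bt^{2e}x+ct^{3e}+t^r.
\end{equation}
For $e=1$, use the element of order $s$, with the fiber $I_0^*$ at $0$. The cubic in Tate's algorithm is separable, so $tx^2$ or $t^2x$ occurs. Hence $u^4=\lambda^2=\zeta^4$, and $\lambda$ has order $s/2$. If $s=8$, the fiber $II^*$ at $\infty$ forces $t^7$ to occur in $a_6$. If $s=16$, no $t^{4j}$ occurs in $a_{2j}$, since $u^4\neq\lambda^8$. The irreducible fiber at $\infty$ then has type $II$, so $t^{11}$ occurs. In both cases $u^6=\lambda^r=\lambda^3$. Thus $u^2=\lambda$, which gives \eqref{three}.

For $e=0$, use the element of order $11$. The fiber at $\infty$ is irreducible, so $u=\lambda^2$ or $u^6=\lambda^{11}$. Exchanging $0$ and $\infty$ in the first case, we get $u=1$ and \eqref{three}.

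If $n=3s$, the element of order $3$ fixes $0$ and $\infty$. So it acts on the generic fiber, whence $j=0$ and $a=0$. If $n=2s$ and $a\neq0$, the element of order $2s$ satisfies $u^2=\lambda^e$ and $\lambda^{r-3e}=1$. As $r-3e=s/2$, this gives $\zeta^s=1$, a contradiction. So $a=0$, and we can normalize $b=-1$, $c=0$. The automorphism $x\mapsto x+t^e$ does not commute with the diagonal automorphism given by $\lambda^{s/2}=-1$, $u^2=-\lambda^e$.

\emph{The case $p=3$, $\Lambda=U\oplus E_8$.} Put the fiber $II^*$ at $\infty$. An element of order $9$ acts by $t\mapsto t+1$, and its cube acts on the generic fiber. Hence $a_2=0$ and $a_4=-c^2$, where $c$ is translation invariant of degree at most $2$. So $y^2=x^3-x+f(t)$ with $\deg f=7$. After translating $t$ and $x$ we may assume $f=\alpha t^7+\beta t^5+\gamma t^2+at$. Up to a constant,
\[f(t+1)-f(t)=\alpha t^6-(\alpha+\beta)t^4+(\beta-\alpha)t^3+\beta t^2+(\alpha-\beta-\gamma)t,\]
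and this must have the form $g^3-g$. It follows that $\beta=-\alpha$, $\alpha=\pm1$ and $\gamma=0$. Thus $f$ is odd, and $(x,y,t)\mapsto(-x,\sqrt{-1}\,y,-t)$ is an automorphism. It does not commute with $x\mapsto x+1$.

\emph{The case $p=3$, $\Lambda=U\oplus E_8^2$.} The equation is
\[y^2=x^3+bt^2x^2+at^4x+ct^6+t^7+t^5,\]
and elements of $N_X$ satisfy $\lambda^5=\lambda^7=u^6$. If $b\neq0$, then $u^2=\lambda^2$, so $\lambda=1$. As $j\ne0$, this gives $N_X=\{\pm1\}$. Hence $b=0$ and $a\neq0$, and we can remove $c$. The automorphisms $x\mapsto x+\sqrt{-a}\,t^2$ and $(-x,\sqrt{-1}\,y,-t)$ do not commute.

\emph{The case $p=5$, $\Lambda=U(2)\oplus D_4$.} This lattice has a basis of roots $e_0,\dots,e_5$, where $e_1,\dots,e_5$ are orthogonal and $e_0\cdot e_i=1$. Put $\eta=2e_0+e_1+\dots+e_5$. Then $\eta^2=2$ and $\eta^\perp=\langle e_1,\dots,e_5\rangle$. We may assume that $\eta$ is nef and that $e_1,\dots,e_5$ are curves, and we take $\Sigma'=S_5$. Since $\Lambda$ does not contain $U$, the system $|\eta|$ has no base points. It makes $X$ a double plane branched along a sextic with five nodes. These are collinear, as $2e_0$ is effective. So $X$ is $y^2=xf(x,t,z)$, where $f$ is a smooth quintic transversal to $x=0$, and $N_X/\{\pm1\}$ acts faithfully on the plane.

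If $n=40$, the element of order $5$ acts nontrivially on $A_\Lambda$, so it permutes the nodes cyclically. The commuting element of order $4$ in $\mathrm{PGL}_3$ then fixes the line $x=0$ pointwise. In suitable coordinates they are $t\mapsto t+z$ and $x\mapsto\sqrt{-1}\,x$, and so $f=x^4z+t^5-tz^4$.

If $n=32$, then $A_\Lambda\cong\Z[\zeta_{32}]/(1-\zeta_{32})^4$, on which $\zeta_{32}$ has order $4$. So the element permutes the nodes in a $4$-cycle. We can write it as $(x,t,z)\mapsto(\lambda x,\sqrt{-1}\,t,z)$, with $\lambda$ of order $16$ and $f(0,t,z)=t^5-tz^4$. The only other monomial that can occur in $f$ is $x^4z$, so $f$ is as before. For $z=1$ we have the automorphisms $(x,y,t)\mapsto(u^2x,u^5y,u^8t+\mu)$ with $u^{32}=1$ and $\mu\in\F_5$.
\end{proof}

\subsection{The possible groups}

\begin{theorem}[{\cite{He}, see also \cite[Chapter 1]{Bu}}]\label{hewett}
Let $N\subseteq D_h^\times$ be finite and not cyclic. If $p=2$, then $h=2f$ with $f$ odd, and $N\subseteq\SL\times C_{2^f-1}$. If $p$ is odd, then $h=\varphi(p^\alpha)f$ for some $\alpha\geq1$, and $N\subseteq C_{p^\alpha}\rtimes C_{(p-1)(p^f-1)}$, where the action has image of order $p-1$.
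\end{theorem}

\begin{proposition}\label{necessary}
Let $\Pic(X)=\Lambda\in\LL$ and suppose that $N=N_X$ is not cyclic. Then $(p,N,\Lambda)$ is in Table \ref{table1} and $X$ has the height listed there, or $p=2$ and $N\cong Q_8$.
\end{proposition}

\begin{proof}
We begin with three observations.

(i) If $\tau=2h$, then $M=\Lambda\otimes\Z_p$, so $p\nmid|A_\Lambda|$.

(ii) Suppose that $x\in N$ has order $q\geq3$, a power of $p$, and that $j\in N$ satisfies $j^2=-1$ and $jxj^{-1}=x^{-1}$. Then $2\varphi(q)\mid\tau$, and the prime-to-$p$ part of $|A_\Lambda|$ is a fourth power. Indeed, $T_\ell(X)\otimes W(\overline\F_\ell)$ is the sum of the eigenspaces $T_\zeta$ of $x$. The form $(u,jv)$ on $T_\zeta$ is alternating and nondegenerate. So $T_\zeta$ has even rank, and the determinant of $T_\zeta\oplus jT_\zeta$ is, up to sign, the fourth power of a Pfaffian.

(iii) For odd $p$, Theorem \ref{hewett} gives $N=C_{p^\beta}\rtimes C_{rs}$ with $\beta\geq1$, where the action has image of order $r>1$. Here $s$ divides $p^f-1$, and $(p^f-1)/s$ is prime to $r$. For if the second factor has index $a$ in $C_{(p-1)(p^f-1)}$ and $d=\gcd(a,p-1)$, then $r=(p-1)/d$ and $(p^f-1)/s=a/d$.

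We have $h\leq10$, and $\varphi(p^\beta s)$ divides $\tau\leq20$. For odd $p$ this leaves the following cases.
\[
\begin{array}{c|ccccccccc}
p^\beta&11&7&5&5&9&3&3&3&3\\\hline
s&2&2,3,6&4&8&2&2&8&16&22\\
h&10&6&4&8&6&2,6,10&4&8&10
\end{array}
\]
In the two cases with $h=4$ we have $\tau\in\{8,16\}$, and we claim that $\tau=8$. Let $x\in N$ have order $p$, and let $z$ generate the central subgroup $C_s$. Over $\Q_p$, the polynomial $\Phi_s$ has two irreducible factors, exchanged by inversion. Let $\Psi$ be the one that kills $z$ in $D_h$. The algebra $\Q_p[N]/(\Phi_p(x),\Psi(z))$ is a cyclic algebra of dimension $4r\geq8$. It is simple and maps to $D_h$, so it is a division algebra. If $\tau=16$, the complement of $\Lambda$ in $M\otimes\Q$ has dimension $8$. By duality, the kernel of $\Psi(z)$ on it has dimension $4$. But this kernel is a module over the division algebra, which is absurd.

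We now apply Proposition \ref{lattices} in each characteristic.

For $p=11$ we have $N=C_{11}\rtimes C_4$, and (i) gives $\Lambda=U$.

For $p=7$, the lattice $U(2)\oplus D_4^2$ is excluded by (ii) if $s=2$, and by Lemma \ref{disc}(b) with $n=21$ if $3\mid s$. So $\Lambda=U\oplus E_8$. Then $-1\in N$, and $N$ is given by \eqref{auts}.

For $p=5$, we get $\Lambda=U\oplus D_8\oplus D_4$ if $h=4$, and $\Lambda=U(2)\oplus D_4$ if $h=8$. Proposition \ref{normal} applies with $n=5s$, and the automorphisms found in its proof show that $r=4$.

For $p=3$ we have $r=2$. In all cases $4\mid\tau$, using (ii) if $s=2$. So $\Lambda$ is in the list of Proposition \ref{lattices}(2). For $N=C_3\rtimes C_4$, observation (ii) removes $U\oplus D_4$ and $U\oplus E_8\oplus D_4$. For $N=C_9\rtimes C_4$ it gives $\tau=12$, and Lemma \ref{disc}(b) with $n=9$ removes $U\oplus D_4^2$. For $s=8,16,22$ we have $\tau=8,16,20$, and Lemma \ref{disc}(b) with $n=32$ removes $U\oplus A_2^2$.

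For $p=2$, the group $N$ is $Q_8$ or $\SL$, or the product of one of these with $C_7$. If $N=\SL$, then (ii) gives $4\mid\tau$ and removes $U\oplus A_2^2$ from the list of Proposition \ref{lattices}(2). If $C_7$ occurs, then $h=6$, and (i) gives $\Lambda=U\oplus E_8$. The group $C_7$ fixes exactly two points on the base of the elliptic fibration, one of which carries the fiber $II^*$. So $Q_8$ fixes both, and acts trivially on the base. The generic fiber then has geometric automorphism group $\SL$, and the Galois group of $k(t)$ fixes $Q_8$ pointwise. An automorphism of $\SL$ that is trivial on $Q_8$ is trivial. Hence $N=\SL\times C_7$.
\end{proof}

\subsection{Construction}

\begin{proposition}\label{exist1}
The first nine rows of Table \ref{table1} occur over $\bFp$.
\end{proposition}

\begin{proof}
Each of the following complex K3 surfaces has a diagonal automorphism acting on the $2$-form with order $n_0$.
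\[
\begin{array}{l|l|c|l}
\text{equation}&\Lambda&n_0&(p,n)\\\hline
y^2=x^3+t^{11}+1&U&66&(11,22),\ (3,66)\\
y^2=x^3+t^7+1&U\oplus E_8&42&(7,14),\ (7,42)\\
y^2=x^3+t^7+t&U\oplus E_8&36&(3,18)\\
y^2=x^3+t^7+t^3&U\oplus E_8\oplus D_4&24&(3,24)\\
y^2=x^3+t^{11}+t^3&U\oplus D_4&48&(3,48)\\
y^2=x^3+(t^5+1)x&U\oplus D_8\oplus D_4&20&(5,20)\\
y^2=x(x^4+t^5+1)&U(2)\oplus D_4&40&(5,40)
\end{array}
\]
The Picard lattice contains $\Lambda$, with finite index since $\tau=\varphi(n_0)$. The index is $1$: in the first five rows $A_\Lambda$ is anisotropic, and in the last two the element of order $5$ acts irreducibly on it.

For each listed pair $(p,n)$, the subgroup $C_n$ satisfies \Hp\ by Lemma \ref{Hp}. Proposition \ref{reduction} gives a surface $X$ with $\Pic(X)=\Lambda$ such that $C_n$ is its own centralizer in $N_X$. The group $N_X$ is not abelian by Proposition \ref{normal}. By Proposition \ref{necessary}, it is the group in the row where $n$ is listed.
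\end{proof}

\begin{proposition}\label{exist2}
The entries of Table \ref{table1} with group $C_3\rtimes C_4$ or $\SL$ occur over $\bFp$, on surfaces of height $2$.
\end{proposition}

\begin{proof}
We use the surfaces
\[z^2-z=s^3+f(t)\quad(p=2),\qquad z^3-z=d(t)s^2+f(t)\quad(p=3),\]
where $f$ is a general element of a vector space $\mathcal F$ of Laurent polynomials.

For $p=2$, let $d=1$ and let $\mathcal F$ be spanned by the $t^i$ with $i$ odd and $-b\leq i\leq a$, where $a,b\in\{1,3,5\}$. For $p=3$, put $f_i=t^i-t^{-i}$. We take $d=1$ and let $\mathcal F$ be one of
\[\langle t,t^{-1}\rangle,\quad\langle t^5,t,t^{-1}\rangle,\quad\langle f_1,f_2,f_4\rangle,\quad\langle f_1,f_2,f_4,f_5\rangle,\]
or we take $\mathcal F=\langle f_1,f_2\rangle$ and $d=t+t^{-1}+\gamma$ with $\gamma\in\F_9\smallsetminus\F_3$. In each case with $p=3$, one of the involutions $\iota(t)=-t$, $\iota(t)=t^{-1}$ fixes $d$ and acts as $-1$ on $\mathcal F$.

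The Weierstrass models are $y^2+t^3y=x^3+t^6f$ and $y^2=x^3-c^2x-c^3f$, where $c=t^2d$. They define K3 surfaces $X_f$. If $d=1$, a pole of $f$ of order $5$, $4$, $3$, $1$ gives a fiber of type $II$, $IV$, $I_0^*$, $II^*$, respectively. If $d\neq1$, there are two fibers $II$ and two fibers $I_0^*$. The zero section and the fiber components therefore span the lattices $\Lambda$ of Table \ref{table1}. There are no torsion sections, by the height formula.

For $p=2$, the automorphism group $\SL$ of the curve $z^2-z=s^3$ acts on $X_f$. For $p=3$, the maps $z\mapsto z+1$ and $(z,s,t)\mapsto(-z,\sqrt{-1}\,s,\iota(t))$ generate $C_3\rtimes C_4$. The quotient by any minimal normal subgroup is rational. So these groups act faithfully on $T_\ell(X_f)$ when it is nonzero. By Proposition \ref{necessary}, it remains to find $f$ such that $X_f$ has height $2$ and Picard rank $\rk\Lambda$.

Let $\psi$ be a nontrivial character of $\F_p$, extended to $\F_q$ by the trace. Let $\chi$ be the quadratic character, omitted if $d=1$. Put
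\[S(f)=\sum_{t\in\F_q^\times}\chi(d(t))\psi(f(t)).\]
On a dense open subset of $\mathcal F$, the function $-S$ is the trace of a lisse sheaf $\mathcal V$. It is pure of weight $1$, and has rank $\tau/2$ by the Grothendieck--Ogg--Shafarevich formula. Cup product, composed with $\iota$ if $p=3$, makes it symplectic. Now count points by summing over $s$ first. Apart from numbers of the form $q\cdot(\text{root of unity})$, the Frobenius eigenvalues on $H^2(X_f)$ are the products $\alpha_1\mu$ and $\alpha_2\mu$. Here $\mu$ runs over the eigenvalues on $\mathcal V_f$, and the $\alpha_i/\sqrt q$ are roots of unity.

Modulo the prime above $p$ we have $S(f)\equiv\sum\chi(d(t))$. This sum is $q-1$ or, up to sign, the Frobenius trace of the ordinary elliptic curve $w^2=t^3+\gamma t^2+t$. So some $\mu$ is a $p$-adic unit. Hence $X_f$ has height $2$, and the slopes of $\mathcal V_f$ are $0,\frac12,\dots,\frac12,1$.

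The space $\mathcal F$ generates the field $k(t)$. By orthogonality of characters, the mean of $|S(f)|^2$ over $\mathcal F(\F_q)$ is therefore $q+O(1)$. So $\mathcal V$ is geometrically irreducible. Let $\Gamma\subseteq\mathrm{Sp}(\mathcal V_f)$ be the Zariski closure of the monodromy of $\mathcal V(\frac12)$. Its identity component $\Gamma^\circ$ is reductive. The $p$-adic valuations of the Frobenius eigenvalues define a cocharacter $\nu$ of $\Gamma^\circ$ with weights $-1,0,\dots,0,1$.

We claim that zero is not a weight of a maximal torus of $\Gamma^\circ$ containing $\nu$. The irreducible $\Gamma^\circ$-constituents are conjugate under $\Gamma$. So otherwise zero is a weight of the constituent $V'$ on which $\nu$ has the weight $1$. Then the center of $\Gamma^\circ$ acts trivially on $V'$. Also, the short roots of every simple factor acting nontrivially are weights of $V'$. One of them pairs nontrivially with $\nu$, and so does its negative. Hence $V'$ contains both lines on which $\nu$ is nontrivial, so the symplectic form is nondegenerate on $V'$. But an irreducible self-dual representation of a connected adjoint group is orthogonal. This proves the claim.

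By Lemma \ref{cheb}, there is an $f$ over $\bFp$ for which no $\mu/\sqrt q$ is a root of unity. Then $X_f$ has Picard rank $22-\tau$.
\end{proof}

\begin{proposition}\label{exist3}
The groups $\SL\times C_7$ and $Q_8$ occur as $N_X$ over $\overline\F_2$, with Picard lattices $U\oplus E_8$ and $U\oplus E_8\oplus A_1^4$, respectively.
\end{proposition}

\begin{proof}
The K3 surface $y^2+y=x^3+t^7$ has a fiber $II^*$ and an action of $\SL\times C_7$. By Stickelberger's theorem, the curve $z^2+z=t^7$ has slopes $\frac13$ and $\frac23$. As in the previous proof, $H^2$ has twelve eigenvalues of slope $\frac56$ or $\frac76$. So the Picard lattice is $U\oplus E_8$. The group acts trivially on it, hence faithfully on $T_\ell$.

Now let $X$ be the K3 surface $y^2+xy=x^3+t^3x^2+(t^4+t)x$. The maps
\[(x,y,t)\mapsto(x,\,y+(v^2t+c)x,\,t+v),\qquad v\in\F_4,\quad c^2+c=v^3,\]
form a group $Q_8$ whose center is generated by the elliptic involution. With $z=y/x$ and $w=1/x$, the equation becomes $z^2+z=w^{-1}+t^3+w(t^4+t)$. The substitution $t\mapsto t+\sqrt w$ shows that, over every finite field of characteristic $2$,
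\[\sum_{w\neq0,\,t}\psi\bigl(w^{-1}+t^3+w(t^4+t)\bigr)=\sum_t\psi(t^3)\cdot\sum_{w\neq0}\psi(w^3+w^{-1}).\]
The last sum belongs to a curve of genus $2$. It equals $1$ over $\F_2$ and $-1$ over $\F_4$, so the Weil polynomial is $T^4+T^3+2T+4$. This polynomial is irreducible and has a $2$-adic unit root. Hence eight Frobenius eigenvalues on $H^2(X,\Q_\ell(1))$ are not roots of unity, and $\rho(X)\leq14$.

There are four fibers $I_2$ and one fiber $I_4^*$, so $\rho(X)=14$. The Mordell--Weil group embeds in the discriminant group of $D_8\oplus A_1^4$. As $p=2$, it is therefore generated by the $2$-torsion section $(0,0)$. By the height formula, this section meets a far component of $I_4^*$ and the non-identity component of each $I_2$. So $\Pic(X)$ is $2$-elementary of length $4$, and its dual contains a vector of square $-\frac32$. Thus $\Pic(X)\cong U\oplus E_8\oplus A_1^4$. Finally $Q_8\subseteq N_X$, and equality follows from Proposition \ref{necessary}.
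\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}(3) and (4)]
Types do not change under extension of algebraically closed fields, so it suffices to construct surfaces over $\bFp$. The cyclic case of (3) follows from Corollary \ref{structure} if $|N_X|\leq2$, and from Proposition \ref{complex} otherwise. The non-cyclic case follows from Propositions \ref{necessary}--\ref{exist3}.

In (4), the listed values of $n$ are excluded by Proposition \ref{normal}. Suppose that $n$ is not listed, and assume first that $p$ does not divide the form on $\Lambda$. Let $X$ be given by Proposition \ref{reduction} with $C=N_Y$. If $N_X$ is cyclic, then $N_X=C$ and $X$ has the type of $Y$. Otherwise $N_X=C_{p^\beta}\rtimes C_{rs}$ is in Table \ref{table1}. Since $C$ is its own centralizer, $n$ is $p^\beta s$ or $rs$. If $N_X=C_3\rtimes C_4$, then $\Lambda=U\oplus E_8^2$ by Proposition \ref{reduction}(3). For the other groups the height exceeds $2$, so $n\neq4$ by Proposition \ref{reduction}(1). In every case $n$ is listed, a contradiction.

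Now assume that $p$ divides the form on $\Lambda$, and apply Proposition \ref{lattices}(3). For $U(11)$ and $p=11$, condition \Hp\ fails, because $P\oplus P'$ would be unimodular of rank $20$. It remains to realize $U(3)$ with the group $C_3$ in characteristic $3$.

Let $J$ be the elliptic surface of Proposition \ref{exist2} with $p=3$ and Picard lattice $U$. Its generic fiber has an automorphism $\sigma$ of order $3$, and its Tate--Shafarevich group is $\mathrm{Br}(J)$. This group has nonzero $3$-torsion, since $M$ has rank $18>2$. So $\sigma$ fixes a nonzero $3$-torsion class. The minimal model $X$ of the corresponding torsor is a K3 surface, of Picard rank $2$ by the Shioda--Tate formula. It has a genus one fibration without a section. Hence $\Pic(X)\in\LL$ and $\Pic(X)\not\cong U$. The automorphism $\sigma$ lifts to the torsor, and the lift has order $3$ because $J$ has no nonzero section. As $|\Sigma_{\Pic(X)}|\le 2$, it has order $3$ in $N_X$. Lemma \ref{disc}(a) and (c) give $\Pic(X)\cong U(3)$, and Proposition \ref{lattices}(3) gives $\Aut(X)=C_3$.
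\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
Let $p\geq13$ and $n\geq3$. Then $p\nmid n$ by Proposition \ref{lattices}(1). Also $p\nmid|A_\Lambda|$, by Lemma \ref{disc}(c) in rank $2$ and by the Appendix in higher rank. Now combine Theorem \ref{main} with Lemma \ref{Hp}.
\end{proof}

\begin{remark}
By \cite{Ko}, the group $S_\Lambda$ is trivial for the lattices of Table \ref{table1}, except for $U\oplus D_8\oplus D_4$ and $U\oplus E_8^2$, where it has order $2$. For these two, the proof of Proposition \ref{normal} splits the sequence of Corollary \ref{structure}, so $\Aut(X)\cong N_X\times C_2$. For all other entries, $\Aut(X)\cong N_X$.
\end{remark}

\appendix
\section{Classification table and lattice data}

Table \ref{table1} lists the non-cyclic groups $N_X$ other than $Q_8$. In $C_7\rtimes C_{36}$, $C_5\rtimes C_{16}$ and $C_5\rtimes C_{32}$, the second factor maps onto the automorphism group of the first. In the other semidirect products its generator acts by inversion. Where a height $h$ or an equation is given, every surface in that row has this height, or an equation of this form. The last column lists the orders $n$ that force $N_X$ to be non-cyclic.

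\begin{table}[ht]
\caption{The non-cyclic groups}\label{table1}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|c|}
\hline
$p$&$N_X$&$\Lambda$&$h$&equation&$n$\\\hline
$11$&$C_{11}\rtimes C_4$&$U$&$10$&$y^2=x^3+ax+t^{11}-t$&$22$\\
$7$&$C_7\rtimes C_4$&$U\oplus E_8$&$6$&$y^2=x^3+ax+t^7-t$&$14$\\
$7$&$C_7\rtimes C_{36}$&$U\oplus E_8$&$6$&$y^2=x^3+t^7-t$&$36,42$\\
$5$&$C_5\rtimes C_{16}$&$U\oplus D_8\oplus D_4$&$4$&$y^2=x^3+(t^5-t)x$&$16,20$\\
$5$&$C_5\rtimes C_{32}$&$U(2)\oplus D_4$&$8$&$y^2=x(x^4+t^5-t)$&$32,40$\\
$3$&$C_3\rtimes C_{16}$&$U\oplus E_8\oplus D_4$&$4$&$y^2=x^3-t^2x+t^7$&$16,24$\\
$3$&$C_3\rtimes C_{32}$&$U\oplus D_4$&$8$&$y^2=x^3-t^2x+t^{11}$&$32,48$\\
$3$&$C_3\rtimes C_{44}$&$U$&$10$&$y^2=x^3-x+t^{11}$&$44,66$\\
$3$&$C_9\rtimes C_4$&$U\oplus E_8$&$6$&$y^2=x^3-x+t^7-t^5+at$&$18$\\
$3$&$C_3\rtimes C_4$&$U\oplus E_8^2$&$2$&$y^2=x^3+at^4x+t^7+t^5$&$4,6$\\\hline
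$3$&$C_3\rtimes C_4$&\multicolumn{4}{l|}{$U$, \ $U\oplus A_2^2$, \ $U\oplus E_8$, \ $U\oplus D_4^2$}\\
$2$&$\SL$&\multicolumn{4}{l|}{$U$, \ $U\oplus D_4$, \ $U\oplus E_8$, \ $U\oplus D_4^2$, \ $U\oplus E_8\oplus D_4$, \ $U\oplus E_8^2$}\\
$2$&$\SL\times C_7$&\multicolumn{4}{l|}{$U\oplus E_8$}\\\hline
\end{tabular}
\end{table}

The following data are read off from \cite[Table 1]{Vl}. In rank $2$, the set $\LL$ consists of the even hyperbolic lattices with a nonzero vector of square $0$ or $-2$. In even rank at least $4$, there are exactly five lattices for which $|A_\Lambda|$ has a prime factor $q\geq5$. For them, $(\rk\Lambda,|A_\Lambda|)$ is $(4,28)$, $(4,60)$, $(6,5)$, $(8,7)$ or $(8,15)$. Table \ref{table2} lists all lattices of rank $6$, $10$, $14$ and $18$. A star marks the $2$-elementary ones with a summand $A_1$.

\begin{table}[ht]
\caption{The lattices $\Lambda\in\LL$ of rank $6$, $10$, $14$, $18$, with $|A_\Lambda|$}\label{table2}
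\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|ll|ll|ll|}
\hline
\multicolumn{2}{|c|}{Rank $6$}&\multicolumn{2}{c|}{Rank $10$}&\multicolumn{2}{c|}{Ranks $14$, $18$}\\\hline
$U\oplus D_4$&$4$&$U\oplus E_8$&$1$&$U\oplus E_8\oplus D_4$&$4$\\
$U\oplus A_4$&$5$&$U\oplus D_8$&$4$&$U\oplus D_8\oplus D_4$&$16$\\
$U\oplus A_1\oplus A_3$&$8$&$U\oplus E_7\oplus A_1$&$4^*$&$U\oplus E_8\oplus A_1^4$&$16^*$\\
$U\oplus A_2^2$&$9$&$U\oplus A_2\oplus E_6$&$9$&$U\oplus E_8^2$&$1$\\
$U\oplus A_1^2\oplus A_2$&$12$&$U\oplus D_4^2$&$16$&&\\
$U(2)\oplus D_4$&$16$&$U\oplus D_6\oplus A_1^2$&$16^*$&&\\
$U\oplus A_1^4$&$16^*$&$U(2)\oplus D_4^2$&$64$&&\\
$U(4)\oplus D_4$&$64$&$U\oplus D_4\oplus A_1^4$&$64^*$&&\\
$U(2)\oplus A_1^4$&$64^*$&$U\oplus A_1^8$&$256^*$&&\\
$U(3)\oplus A_2^2$&$81$&&&&\\\hline
\end{tabular}
\end{table}

\end{document}
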